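# Asymptotic distribution of maximum entropy designs for Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximum entropy design for a Gaussian random field on a compact set $D\subset\mathbb R^d$ consists of $n$ locations whose covariance matrix has the largest determinant. In kernel interpolation such locations are called Fekete points. We determine their distribution as $n\to\infty$, in every dimension. For finitely smooth stationary fields, including all Matérn fields, the limit is uniform. Designs with any other limit lose efficiency, and the smallest possible loss is given exactly by a relative entropy. For covariance functions, this settles a question raised by Bos and Maier in dimension one. For isotropic spectral densities with regular tails, we show that the designs are asymptotically uniform if and only if the covariance function is not analytic. For the squared exponential covariance the limit is the pluripotential equilibrium measure of $D$. The results are illustrated by Matérn, space–time and powered exponential models.

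## 1. Introduction

Maximum entropy sampling [17, 6] is a standard way of choosing where to observe a Gaussian random field. If the field has covariance function $\varrho$, its values on a finite set $X$ have entropy $\frac12L(X)$, up to a term depending only on the size of $X$, where
$$L(X)=\log\det\Sigma_X,\qquad \Sigma_X=[\varrho(x,y)]_{x,y\in X}.\tag{1.1}$$
The maximizers of (1.1) among $n$-point subsets of a domain $D$ are also the Fekete points for interpolation with the kernel $\varrho$.

These designs are commonly described as space filling, but little has been proved about their distribution. Johnson, Moore and Ylvisaker [10] related them to maximin designs when $n$ is fixed and the correlations vanish. On an interval, the exponential covariance gives equally spaced points [4]. Bos and Maier [5] showed, for a class of univariate kernels, that equal spacing is asymptotically best among sequences that follow a prescribed density in a strong sense. They offered this as evidence that the maximizers themselves are asymptotically equally spaced.

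In higher dimensions, the greedy algorithm for (1.1) [7] produces quasi-uniform points for Sobolev kernels [21]. This bounds their density but does not identify it. For the squared exponential kernel, potential theory has been used to argue for clustering at the boundary [15, 8], and approximate Fekete points are studied in [11]. We know of no determination of the limit for a Matérn covariance in dimension two or higher.

This raises two questions. Are maximum entropy designs asymptotically uniform, and for which covariance functions? We answer both, by treating separately finitely smooth fields, infinitely smooth nonanalytic fields, and analytic fields.

Our starting point is the work of Kirchner and Bolin [12]. They showed that two covariance functions give uniformly asymptotically equivalent predictions exactly when the operator comparing them is invertible and differs from a multiple of the identity by a compact operator. We observe that the same condition controls (1.1) to within $o(n)$, uniformly over all designs. It holds when a finitely smooth field is compared with a dilated copy of itself, and when it is compared with a field that is independent across separated regions. A design can therefore be cut up, dilated and reassembled with a known change in entropy, and a nonuniform design can always be improved.

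Section 2 describes the setting. The results are stated in Section 3 and proved in Section 4. Section 5 reduces them to one necessary and sufficient condition for isotropic fields. Section 6 treats specific models, and Section 7 lists what remains open.

## 2. Setting and problem formulation

Let $D\subset\mathbb R^d$ be compact with Lebesgue measure $|D|>0$, and let $\varrho$ be continuous and strictly positive definite. We write $\#X$ for the size of a finite set. The letters $c,C$ denote positive constants that may change from line to line.

For a real, even, integrable function $f$, put
$$\varrho_f(x,y)=\int_{\mathbb R^d}e^{i\omega\cdot(x-y)}f(\omega)\,d\omega .$$
If $f\ge0$ and $\int f>0$, this is a strictly positive definite stationary covariance with spectral density $f$.

### 2.1. Designs and determinants

A design is a finite subset of $D$, and $X_n$ always denotes a design with $n$ points. Let $P_X(x)^2$ be the kriging variance at $x$ given observations on $X$, and set $L(\emptyset)=0$. For $x\notin X$ and disjoint $X,Y$,
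$$L(X\cup\{x\})=L(X)+\log P_X(x)^2,\qquad L(X\cup Y)\le L(X)+L(Y).\tag{2.1}$$
The second relation is Fischer's inequality.

Put $M_n=\max L(X_n)$, and call the maximizers *optimal*. A sequence of designs is *greedy* if $X_0=\emptyset$ and $X_{n+1}$ is obtained by adding to $X_n$ a maximizer of $P_{X_n}$ over $D$.

### 2.2. Compactly equivalent covariance functions

For a finitely supported complex measure $\mu=\sum_jc_j\delta_{x_j}$ on a set $E$, let
$$\|\mu\|_\varrho^2=\sum_{i,j}c_i\bar c_j\varrho(x_i,x_j).$$
Let $H_\varrho(E)$ be the completion in this norm. If $\varrho=\varrho_f$, then $\|\mu\|_\varrho^2=\int|\hat\mu|^2f$, where $\hat\mu(\omega)=\sum_jc_je^{-i\omega\cdot x_j}$.

For $a>0$, we write $\widetilde\varrho\approx a\varrho$ on $E$ if $\|\mu\|^2_{\widetilde\varrho}=(S\mu,\mu)_\varrho$, where $S$ is a bounded operator on $H_\varrho(E)$ with bounded inverse and $S-aI$ is compact. These are conditions I and III of [12, Assumption 3.3], expressed without covariance operators.

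### 2.3. Problem formulation

Let $\xi_X=(\#X)^{-1}\sum_{x\in X}\delta_x$, and let $\xi_{\rm u}$ be the uniform distribution on $D$. The problem is to find the weak limit of $\xi_{X_n}$ for optimal designs. We write $\mathrm{KL}(\xi\,|\,\xi')=\int\log(d\xi/d\xi')\,d\xi$, with value $+\infty$ if $\xi$ is not absolutely continuous with respect to $\xi'$.

## 3. General results

We begin with finitely smooth fields. The smoothness may differ between coordinates.

**Assumption 3.1.** The spectral density $f$ is continuous and positive, and the following hold.

I. There are $C,N$ such that $f(\omega+\zeta)\le C(1+|\zeta|)^Nf(\omega)$ for all $\omega,\zeta$.

II. For each $\zeta$, $f(\omega+\zeta)/f(\omega)\to1$ as $|\omega|\to\infty$.

III. There are $\gamma>0$ and $\theta_1,\dots,\theta_d>0$ with $\sum_i\theta_i=1$ such that, with $A_t=\operatorname{diag}(t^{\theta_1},\dots,t^{\theta_d})$ and for each $t>0$,
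$$f(A_t\omega)/f(\omega)\to t^{-1-\gamma}\qquad\text{as }|\omega|\to\infty.$$

A locally uniform version of II was proposed by Stein [20] in connection with the screening effect.

**Theorem 3.2.** *Let $|\partial D|=0$ and let $f$ satisfy Assumption 3.1. Suppose that $\varrho(x,y)=\sigma(x)\sigma(y)\varrho_1(x,y)$, where $\sigma$ is continuous and positive and $\varrho_1\approx a\varrho_f$ on $D$. Let $\xi_*$ be the probability measure on $D$ with density proportional to $\sigma^{2/\gamma}$.*

*(i) If $\xi_{X_n}\to\xi$ along a subsequence, then along that subsequence*
$$\limsup\frac{L(X_n)-M_n}{n}\le-\gamma\,\mathrm{KL}(\xi\,|\,\xi_*).\tag{3.1}$$

*(ii) If $\mathrm{KL}(\xi\,|\,\xi_*)<\infty$, there are designs with $\xi_{X_n}\to\xi$ for which $(L(X_n)-M_n)/n$ converges to the right-hand side of (3.1).*

*In particular, $\xi_{X_n}\to\xi_*$ whenever $L(X_n)=M_n-o(n)$.*

The usual D-efficiency of $X_n$ is $\exp\{(L(X_n)-M_n)/n\}$. Thus the best efficiency attainable with limiting distribution $\xi$ is exactly $\exp\{-\gamma\,\mathrm{KL}(\xi\,|\,\xi_*)\}$.

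The next assumption describes infinitely smooth fields that are not analytic.

**Assumption 3.3.** For large $|\omega|$, the function $f(\omega)e^{\phi(|\omega|)}$ is bounded above and away from zero. Here $\phi$ is continuously differentiable and, for large $r$,

I. $r\phi'(r)$ is nondecreasing and tends to infinity;

II. $\phi'(r)$ is nonincreasing and tends to zero.

**Theorem 3.4.** *Let $\varrho=\varrho_f$, with $f$ as in Assumption 3.3. If*
$$M_n-L(X_n)=o\big(n^{1+1/d}\phi'(n^{1/d})\big),\tag{3.2}$$
*then $\xi_{X_n}\to\xi_{\rm u}$. Both optimal and greedy designs satisfy (3.2).*

**Remark 3.5.** The conclusion for greedy designs can fail under finite smoothness. For $\varrho(x,y)=e^{-|x-y|}$ on $[0,1]$, a greedy sequence may start with $0$ and $1$, after which it always bisects a longest gap. If ties are broken from left to right, about two thirds of the first $3\cdot2^j+1$ points lie in $[0,\frac12]$.

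Finally we consider analytic fields.

**Assumption 3.6.** There are $C\ge1$ and numbers $r_k\in[C^{-1},Ck]$ such that, for all large $k$,

I. $f\ge e^{-Ck}$ on some ball of radius $r_k$;

II. $\int|\omega|^{2k}f(\omega)\,d\omega\le(Cr_k)^{2k}$.

Let $x^*$ be a point of $D$ farthest from some point $z\in\mathbb R^d$, and put $e=(x^*-z)/|x^*-z|$. The cap
$$D_\delta=\{x\in D:\ e\cdot(x^*-x)\le\delta\}$$
has volume at most $C\delta^{(d+1)/2}$.

Let $\xi_{\rm eq}$ be the pluripotential equilibrium measure of $D\subset\mathbb C^d$, which is the limit distribution of polynomial Fekete points [1]. On a cube it is the product of arcsine laws.

**Theorem 3.7.** *Let $D$ be the closure of a bounded Lipschitz domain, let $\varrho=\varrho_f$ with $f$ as in Assumption 3.6, and let $X_n$ be optimal.*

*(i) There is $c>0$ such that, for all small $\delta$,*
$$\liminf_{n\to\infty}\xi_{X_n}(D_\delta)\ge c\,\delta^{d/2}\,|\log\delta|^{-d}.$$
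*Hence no weak limit of $\xi_{X_n}$ has a bounded density.*

*(ii) If $r_k=o(k)$, then $\xi_{X_n}\to\xi_{\rm eq}$.*

## 4. Proofs of the results

### 4.1. Finitely smooth fields

The first lemma transfers the compactness condition of [12] from predictions to determinants.

**Lemma 4.1.** *Let $\widetilde\varrho\approx a\varrho$ on $E$, and define $\widetilde L$ from $\widetilde\varrho$ by (1.1). For every $\varepsilon>0$ there is $C$ such that, for all finite $X\subset E$,*
$$|\widetilde L(X)-L(X)-\#X\log a|\le\varepsilon\,\#X+C .$$

*Proof.* The number $e^{\widetilde L(X)-L(X)}$ is the determinant of the compression of $S$ to the span of $\{\delta_x:x\in X\}$. All eigenvalues of this compression lie in $[\|S^{-1}\|^{-1},\|S\|]$.

Since $S-aI$ is compact, the spectral subspace of $S$ for the complement of $[ae^{-\varepsilon},ae^{\varepsilon}]$ has finite dimension $J$. By the min–max principle, at most $J$ eigenvalues of the compression lie outside this interval. Summing the logarithms of the eigenvalues gives the claim. ∎

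The next lemma is a variant of the spectral criteria in [18] and [12, Section 5.2].

**Lemma 4.2.** *Let $f$ be a positive spectral density satisfying Assumption 3.1.I, let $E$ be bounded, and let $\widetilde f$ be any spectral density. Suppose that $\varrho_{\widetilde f}-a\varrho_f=\varrho_h$ on $E\times E$, where $h$ is real, even and integrable and $h/f\to0$ at infinity. Then $\varrho_{\widetilde f}\approx a\varrho_f$ on $E$. In particular, this holds if $\widetilde f/f\to a$.*

*Proof.* Identify $H=H_{\varrho_f}(E)$ with the closure of $\{\hat\mu\}$ in $L_2(f)$. By Assumption 3.1.I, $1/f$ has at most polynomial growth. Hence each $u\in H$ is the Fourier transform of a distribution supported in $\overline E$, and is real analytic.

Take $\chi\in C_c^\infty$ equal to one near $\overline E$. Then $u=(2\pi)^{-d}\hat\chi*u$. By the Cauchy–Schwarz inequality, $u$ and $\nabla u$ are bounded on each ball $B_R$ by $C_R\|u\|_H$. So the restriction map $H\to C(\overline B_R)$ is compact.

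Consider the form $\int h|u|^2$ on $H$. Its part over $B_R$ is compact, and the remainder has norm at most $\sup_{|\omega|>R}|h|/f$. The form is therefore represented by a compact operator $T$, and $S=aI+T$ represents $\|\cdot\|^2_{\varrho_{\widetilde f}}$.

By Fatou's lemma, $(Su,u)\ge\int|u|^2\widetilde f$ for all $u\in H$. If $Su=0$, the analytic function $u$ vanishes on a set of positive measure, so $u=0$. The Fredholm alternative shows that $S$ is invertible. ∎

**Lemma 4.3.** *Let $f$ satisfy Assumption 3.1, and let $E_1,\dots,E_m$ be disjoint compact sets. Put $\widetilde\varrho(x,y)=\varrho_f(x,y)$ if $x,y$ lie in the same $E_i$, and $\widetilde\varrho(x,y)=0$ otherwise. Then $\widetilde\varrho\approx\varrho_f$ on $\bigcup_iE_i$.*

*Proof.* For real $\chi\in C_c^\infty$, let $M_\chi u=(2\pi)^{-d}\hat\chi*u$, so that $M_\chi\hat\mu=\widehat{\chi\mu}$. We claim that $M_\chi$ is bounded on $L_2(f)$ and that $M_\chi-M_\chi^*$ is compact.

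The unitary map $u\mapsto\sqrt f\,u$ onto $L_2(\mathbb R^d)$ turns $M_\chi$ into the sum of two operators. One is convolution with $(2\pi)^{-d}\hat\chi$, which is bounded and self-adjoint. The other, $T$, has kernel
$$(2\pi)^{-d}\hat\chi(\omega-\zeta)\,m_{\omega-\zeta}(\zeta),\qquad m_y(\zeta)=\sqrt{f(\zeta+y)/f(\zeta)}-1 .$$
By condition I, $|m_y|\le C(1+|y|)^{N/2}$, so the part of $T$ with $|\zeta|\le R$ is Hilbert–Schmidt. The remaining part has norm at most
$$(2\pi)^{-d}\int|\hat\chi(y)|\sup_{|\zeta|>R}|m_y(\zeta)|\,dy .$$
This tends to zero as $R\to\infty$, by II and dominated convergence. Thus $T$ is compact, which proves the claim.

Choose $\chi_i$ equal to one on $E_i$ and zero on the other sets, and write $M_i=M_{\chi_i}$. For $\mu$ supported in the union, $M_i^2\hat\mu=M_i\hat\mu$ and $\sum_iM_i\hat\mu=\hat\mu$. Therefore
$$\|\mu\|_{\widetilde\varrho}^2-\|\mu\|_{\varrho_f}^2=\sum_i\big((M_i^*-M_i)M_i\hat\mu,\hat\mu\big)_{L_2(f)},$$
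which is a compact form. Invertibility follows from $\|\mu\|_{\varrho_f}^2\le m\|\mu\|_{\widetilde\varrho}^2$. ∎

We can now rearrange designs. Cutting and rescaling are familiar from minimal Riesz energy [9]. Here the three lemmas take the place of additivity and homogeneity of the energy.

**Proposition 4.4.** *Let $\varrho=\varrho_f$, with $f$ as in Assumption 3.1. Let $F_1,\dots,F_m$ be a partition of $D$, let $U_1,\dots,U_m$ be disjoint open subsets of $D$, and let $t_i>0$ satisfy $t_i|\overline F_i|<|U_i|$. To every design $X_n$ there corresponds a design $X_n'$ with*
$$\#(X_n'\cap U_i)=\#(X_n\cap F_i)=:n_i$$
*and, uniformly in $X_n$,*
$$L(X_n')\ge L(X_n)+\gamma\sum_in_i\log t_i-o(n).\tag{4.1}$$

*Proof.* Partition $\mathbb R^d$ into half-open cubes of side $s$. As $s\to0$, at most $(|\overline F_i|+o(1))s^{-d}$ of them meet $F_i$.

The box $A_{t_i}[0,s]^d$ has volume $t_is^d$. Using a grid of boxes enlarged by the factor $1+\eta$, we can place at least
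$$\big(|U_i|\,t_i^{-1}(1+\eta)^{-d}-o(1)\big)s^{-d}$$
disjoint closed translates of it in $U_i$. Fix $\eta$ and then $s$ so small that this number exceeds the number of cubes meeting $F_i$, for every $i$.

Call each nonempty intersection of $F_i$ with a cube a cell. Map each cell of $F_i$ into its own box in $U_i$ by a map $x\mapsto A_{t_i}x+b$. Let $X_n'$ be the image of $X_n$. The cells and boxes do not depend on $X_n$.

The covariance $\varrho_f(A_tx,A_ty)$ has spectral density $t^{-1}f(A_{1/t}\omega)$. By III, its ratio to $f$ tends to $t^\gamma$. Let $Y$ be the part of $X_n$ in a cell of $F_i$, and let $Y'$ be its image. Lemmas 4.1 and 4.2 give
$$L(Y')=L(Y)+\gamma\,\#Y\log t_i+o(n).$$
Lemmas 4.1 and 4.3, applied to the boxes, give $L(X_n')=\sum L(Y')+o(n)$. Finally, $\sum L(Y)\ge L(X_n)$ by (2.1). ∎

*Proof of Theorem 3.2.* We first take $\varrho=\varrho_f$, so that $\xi_*=\xi_{\rm u}$.

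**Step 1: assertion (i).** Take a cubic grid whose hyperplanes have $\xi$-measure zero. Let $F_1,\dots,F_m$ be the nonempty intersections of its half-open cubes with $D$. Then $|\overline F_i|=|F_i|$ and $n_i/n\to p_i:=\xi(F_i)$.

Since $|\partial D|=0$, we can cut the interior of $D$ into open slabs $U_i$ with
$$|U_i|=\big((1-\eta)p_i+\eta/m\big)|D|.$$
Apply (4.1) and $L(X_n')\le M_n$. Let $t_i\uparrow|U_i|/|F_i|$, keeping $t_i$ fixed when $p_i=0$, and then let $\eta\to0$. This gives
$$\limsup\frac{L(X_n)-M_n}{n}\le-\gamma\sum_ip_i\log\frac{p_i}{\xi_{\rm u}(F_i)} .$$
If the sum is infinite, we are done. Otherwise it is the relative entropy, with respect to $\xi_{\rm u}$, of $\sum_ip_i\,\xi_{\rm u}(\,\cdot\mid F_i)$. This measure converges to $\xi$ as the mesh tends to zero, so lower semicontinuity of relative entropy gives (3.1).

In particular, optimal designs satisfy $\xi_{X_n}\to\xi_{\rm u}$, by weak compactness.

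**Step 2: assertion (ii).** Let $Q_i$ be the cubes of a grid for which $q_i:=\xi(Q_i)>0$, and let $U_i$ be the interior of $D\cap Q_i$. Since $\xi\ll\xi_{\rm u}$, we have $|U_i|>0$.

Cut $D$ into slabs $F_i$ with $|F_i|=q_i|D|$. Apply Proposition 4.4 to optimal designs, with $t_i=(1-\eta)|U_i|/|F_i|$. By Step 1, $n_i/n\to q_i$. Hence
$$\liminf\frac{L(X_n')-M_n}{n}\ge\gamma\log(1-\eta)-\gamma\sum_iq_i\log\frac{q_i}{\xi_{\rm u}(U_i)} .$$
By Jensen's inequality, the last sum is at most $\mathrm{KL}(\xi\,|\,\xi_{\rm u})$. Let $\eta$ and the mesh tend to zero slowly with $n$. The resulting designs converge to $\xi$, and together with (i) this proves (ii).

**Step 3: the general case.** Let $L^f$ and $M_n^f$ refer to $\varrho_f$. By Lemma 4.1, uniformly over designs,
$$\frac{L(X_n)}n=\frac{L^f(X_n)}n+\log a+\int\log\sigma^2\,d\xi_{X_n}+o(1).$$
Moreover, with $\kappa=\gamma\log\int\sigma^{2/\gamma}d\xi_{\rm u}$,
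$$\int\log\sigma^2\,d\xi-\gamma\,\mathrm{KL}(\xi\,|\,\xi_{\rm u})=\kappa-\gamma\,\mathrm{KL}(\xi\,|\,\xi_*).$$
Apply Step 1 to convergent subsequences of $\varrho$-optimal designs, and Step 2 to $\xi_*$. This shows that $(M_n-M_n^f)/n\to\log a+\kappa$. Both assertions now follow from the two displays, and the last statement follows by weak compactness. ∎

### 4.2. Infinitely smooth fields

Throughout this subsection, Assumption 3.3 holds. We parametrize a frequency radius $r$ by $u=|B_r|/(2\pi)^d$, and put
$$g(u)=\phi(r),\qquad b(u)=ug'(u)=r\phi'(r)/d .$$
Replace $g$ on a bounded initial interval by its tangent at the right endpoint. Then, on all of $(0,\infty)$, $g$ is increasing and concave, and $b$ is nondecreasing with $b\to\infty$. In particular,
$$b(u)\le b(tu)\le tb(u)\qquad(t\ge1).$$
So (3.2) says that $M_n-L(X_n)=o(nb(n))$.

Define $G(u)=\int_0^ug$ and $\Psi(k,V)=VG(k/V)$. Monotonicity and concavity of $g$ give
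$$\Psi(k,V)\le\sum_{j\le k}g(j/V)\le\Psi(k,V)+C_Vk .\tag{4.2}$$

The next two lemmas rest on eigenvalue counts of the kind found in Landau [13] and Widom [22].

**Lemma 4.5.** *Let $Q$ be a cube and let $V>|Q|$. There is $C$ such that every $k$-point set $X\subset Q$ satisfies*
$$L(X)\le k\log k-\Psi(k,V)+Ck.$$

*Proof.* Fix $V'\in(|Q|,V)$. We first show that, for large $r$, there is a space of dimension at most $V'u$ that approximates every $e^{i\omega\cdot x}$ with $|\omega|\le r$ to within $Ce^{-cr}$, uniformly on $Q$.

Let $Q''$ and $Q'$ be $Q$ enlarged by $\eta$ and $2\eta$ on every side, where $(1+\eta)^d|Q'|<V'$. Let $\chi$ be the indicator of $Q''$ convolved $m$ times with the uniform density on $[-\eta/m,\eta/m]^d$. Then $\chi=1$ on $Q$, $\chi$ is supported in $Q'$, and
$$|\hat\chi(\zeta)|\le C\big(\sqrt d\,m/(\eta|\zeta|)\big)^m .$$

Expand $\chi(x)e^{i\omega\cdot x}$ in a Fourier series on $Q'$, and keep the frequencies of modulus at most $(1+\eta)r$. For large $r$ there are at most $V'u$ of them. The omitted frequencies are at distance at least $\eta r$ from $\omega$. With $m=\lfloor\eta^2r/(e\sqrt d)\rfloor$, their coefficients have absolute sum at most $Cr^de^{-m}$. This proves the approximation claim.

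Write $\Sigma_X=BB^*$, where $B:L_2(f)\to\mathbb C^X$ has kernel $e^{i\omega\cdot x}$. Replace this kernel by its approximant for $|\omega|\le r$, and by zero elsewhere. The new operator has rank at most $V'u$. Its Hilbert–Schmidt distance from $B$ shows that the decreasingly ordered eigenvalues $\lambda_i$ of $\Sigma_X$ satisfy
$$\sum_{i>V'u}\lambda_i\le Ck\Big(e^{-2cr}+\int_{|\omega|>r}f\Big)\le Cku\,e^{-g(u)} .$$
The last step uses $\phi(r)=o(r)$, and $e^{-g(y)}\le(u/y)^2e^{-g(u)}$ for $y\ge u$ once $b(u)\ge2$.

Take $u=j/V$. At least $(1-V'/V)j$ terms of the sum are at least $\lambda_j$. Hence $\lambda_j\le Cke^{-g(j/V)}$ for large $j$. For the remaining $j$, this follows from $\lambda_j\le k\int f$. Sum the logarithms and use (4.2). ∎

**Lemma 4.6.** *Let $V<|D|$. There is $C$ such that every greedy sequence satisfies*
$$L(X_n)\ge n\log n-\Psi(n,V)-Cn.$$

*Proof.* Let $\Lambda_1\ge\Lambda_2\ge\cdots$ be the eigenvalues of the covariance operator $\mathcal C$ on $L_2(D)$. Fix a large $r_0$. Let $T_r$ be the operator on $L_2(D)$ with kernel
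$$k_r(x-y)=(2\pi)^{-d}\int_{r_0\le|\omega|\le r}e^{i\omega\cdot(x-y)}d\omega .$$
Then $0\le T_r\le I$ and $\mathcal C\ge ce^{-g(u)}T_r$.

As $r\to\infty$, we have $\operatorname{tr}T_r\sim|D|u$. Also, $|k_r|^2/u$ is an approximate identity, so
$$\operatorname{tr}T_r^2=\int|k_r(z)|^2\,|D\cap(D+z)|\,dz\sim|D|u .$$
The eigenvalues of $T_r$ below $\frac12$ have sum at most $2\operatorname{tr}(T_r-T_r^2)=o(u)$. Therefore at least $(|D|-o(1))u$ eigenvalues are at least $\frac12$.

Fix $V'\in(V,|D|)$ and take $u=j/V'$. We obtain $\Lambda_j\ge ce^{-g(j/V')}$ for large $j$, and hence for all $j$ after decreasing $c$.

The kriging predictor based on $k-1$ observations lies in a fixed space of functions of dimension $k-1$. By optimality of the Karhunen–Loève expansion,
$$|D|\max_DP_{X_{k-1}}^2\ge\sum_{j\ge k}\Lambda_j\ge\sum_{k\le j\le kV'/V}\Lambda_j\ge ck\,e^{-g(k/V)} .$$
Sum the logarithms over $k\le n$, and use (2.1) and (4.2). ∎

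*Proof of Theorem 3.4.* Fix $\varepsilon\in(0,1)$, and put $W=(1+\varepsilon)|D|$ and $V=|D|/(1+\varepsilon)$. Cover $D$ by $m$ congruent half-open grid cubes, of diameter at most $\varepsilon$ and total volume less than $W$.

For a design $X_n$ with $n_i$ points in the $i$th cube, put $\tau_i=mn_i/n$ and
$$\Delta(X_n)=\frac1m\sum_i(1-\tau_i)_+=\frac12\sum_i\Big|\frac{n_i}n-\frac1m\Big| .$$
Let $u=n/W$. Since $G$ is convex and $G''\ge b(u)/u$ on $[0,u]$,
$$G(\tau u)\ge G(u)+(\tau-1)ug(u)+\tfrac12ub(u)(1-\tau)_+^2 .$$
The $\tau_i$ have mean one, so Jensen's inequality gives
$$\sum_i\Psi(n_i,W/m)\ge\Psi(n,W)+\tfrac12nb(u)\Delta(X_n)^2.$$
By (2.1) and Lemma 4.5, applied to each cube,
$$L(X_n)\le n\log n-\Psi(n,W)-\tfrac12nb(n/W)\Delta(X_n)^2+C_\varepsilon n .$$

Let $Y_n$ be greedy. Monotonicity of $b$ gives $\Psi(n,V)-\Psi(n,W)\le nb(n/V)\log(W/V)$. Lemma 4.6 therefore yields
$$L(X_n)-L(Y_n)\le C_\varepsilon n+nb(n)\big(C\varepsilon-c\Delta(X_n)^2\big),\tag{4.3}$$
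where $c$ and $C$ do not depend on $\varepsilon$.

Taking $X_n$ optimal, and recalling that $b(n)\to\infty$, shows that $Y_n$ satisfies (3.2). If $X_n$ is any sequence satisfying (3.2), then (4.3) gives $\limsup\Delta(X_n)^2\le C\varepsilon$. For a bounded Lipschitz function $\varphi$,
$$\Big|\int\varphi\,d\xi_{X_n}-\int\varphi\,d\xi_{\rm u}\Big|\le C_\varphi\big(\varepsilon+\Delta(X_n)\big).$$
Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof. ∎

### 4.3. Analytic fields

We now work in the setting of Theorem 3.7 and place the origin at $x^*$. Let $\mathcal P_m$ be the real polynomials of degree at most $m$, let $N_m=\dim\mathcal P_m$, and write $\|p\|_E=\max_E|p|$.

If $B$ is a closed ball with centre $z$ and radius $s$, Chebyshev's growth inequality on lines through $z$ gives
$$|p(x)|\le\big(2\max\{1,|x-z|/s\}\big)^m\|p\|_B,\qquad p\in\mathcal P_m.\tag{4.4}$$

Let $\psi(x)=\prod_i\operatorname{sinc}(x_i/\sqrt d)$, where $\operatorname{sinc}t=(\sin t)/t$. Its Fourier transform is supported in the unit ball. Moreover $|\psi(x)|\le\min\{1,d/|x|\}$, and $\psi(x)\ge e^{-|x|^2}$ for $|x|\le1$.

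**Lemma 4.7.** *Cover $D$ by $J$ sets of diameter at most $\ell$. Let $k$ be the largest integer with $JN_{k-1}\le n$, and put $\eta=r_k/(k+d)$. There is $C_0$, independent of $\ell$ and $J$, such that for large $n$, every optimal design $X_n$, every $m\le k$, $p\in\mathcal P_m$ and $x\in D$,*
$$|p(x)|\,|\psi(\eta x)|^{k+d}\le n\|p\|_{X_n}+(C_0\ell)^k\eta^{k-m}\|p\|_D .\tag{4.5}$$

*Proof.* We first bound the kriging variance. Let $Y$ be an optimal design with $n+1$ points. By (2.1), for all $x\in D$ and $y\in Y$,
$$P_{X_n}(x)^2\le e^{M_{n+1}-M_n}\le P_{Y\setminus\{y\}}(y)^2 .$$

One of the $J$ sets contains $N_{k-1}+1$ points of $Y$. These points carry a real measure $\mu$ that annihilates $\mathcal P_{k-1}$ and whose largest coefficient has modulus one. By Taylor's formula,
$$|\hat\mu(\omega)|\le(N_{k-1}+1)(\ell|\omega|)^k/k!.$$
Take $y$ to be the point with the largest coefficient. Assumption 3.6.II then gives
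$$P_{X_n}(x)\le\|\mu\|_\varrho\le(C\ell\eta)^k .\tag{4.6}$$

Next, the kriging weights $w_j(x)$ of $X_n$ satisfy $|w_j(x)|\le1$ on $D$. Indeed, by Cramer's rule and the Cauchy–Schwarz inequality for Gram determinants, $w_j(x)^2\det\Sigma_{X_n}$ is at most the determinant obtained by moving $x_j$ to $x$.

Let $\omega_k$ be the centre of the ball in Assumption 3.6.I, and put
$$v(x)=e^{i\omega_k\cdot x}p(x)\psi(\eta x)^{k+d}.$$
The Fourier transform of $v$ is supported in that ball. Since $D$ contains a ball, (4.4) gives $|p(x)|\le(C(1+|x|))^m\|p\|_D$. Since $\eta\le C$, we have $|\psi(\eta x)|\le C/(\eta(1+|x|))$. Using $m+d$ of the factors $\psi$, we find
$$\|v\|_{L_2}\le(C/\eta)^{m+d}\|p\|_D .$$

By Fourier inversion, the Cauchy–Schwarz inequality and Assumption 3.6.I,
$$\Big|v(x)-\sum_jw_j(x)v(x_j)\Big|\le e^{Ck}\|v\|_{L_2}P_{X_n}(x).$$
Insert (4.6), and note that $\eta^{-d}\le C^k$ because $r_k\ge C^{-1}$. This proves (4.5). ∎

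*Proof of Theorem 3.7.* **(i)** The argument follows the familiar reason why stable polynomial interpolation needs points clustered at the boundary; compare [16]. Fix $\ell=1/(eC_0)$ and a corresponding cover, so that $k^d\sim d!\,n/J$.

By the interior cone condition, $D\cap B_{\delta/2}$ contains a closed ball $B$ of radius $c\delta$. Let $j$ be the least integer with $N_j>\#(X_n\cap D_\delta)$. Then
$$\#(X_n\cap D_\delta)\ge(j/d)^d .\tag{4.7}$$
There is $q\in\mathcal P_j$ that vanishes on $X_n\cap D_\delta$ and satisfies $\|q\|_B=|q(y)|=1$ for some $y\in B$. By (4.4), $\|q\|_D\le(C_1/\delta)^j$.

Let $T(x)$ be the Chebyshev polynomial of degree $\lfloor k/2\rfloor$, evaluated at $1+2(\delta+e\cdot x)/\operatorname{diam}D$. For small $\delta$ and large $k$,
$$|T|\le1\ \text{ on }D\setminus D_\delta,\qquad \|T\|_D\le e^{Ck\sqrt\delta},\qquad T(y)\ge e^{c_1k\sqrt\delta}.$$

Suppose that $j\log(C_1/\delta)\le\frac12c_1k\sqrt\delta$. Then $qT\in\mathcal P_k$ for small $\delta$. Applying (4.5) to $qT$ at $y$, with $m=k$, gives
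$$e^{c_1k\sqrt\delta-Ck\delta^2}\le n\,e^{c_1k\sqrt\delta/2}+e^{-k+Ck\sqrt\delta}.$$
For small fixed $\delta$ this is false for all large $n$. Hence $j>ck\sqrt\delta/|\log\delta|$, and (4.7) gives the asserted bound.

Since $D_\delta$ is closed, the bound passes to weak limits. Since $|D_\delta|\le C\delta^{(d+1)/2}$, no such limit has a bounded density.

**(ii)** We use the following theorem of Berman, Boucksom and Witt Nyström [1]. Let $\mathrm{Vdm}(Y)$ be the Vandermonde determinant of $N_m$ points in a basis of $\mathcal P_m$. If $Y_m\subset D$ has $N_m$ points and
$$\log|\mathrm{Vdm}(Y_m)|\ge\max_{Y\subset D}\log|\mathrm{Vdm}(Y)|-o(mN_m),$$
then $\xi_{Y_m}\to\xi_{\rm eq}$. The theorem also applies along subsequences of degrees, by using maximizers for the missing degrees.

In Lemma 4.7 take $J=1$, $\ell=\operatorname{diam}D$ and $m=\lfloor(1-\varepsilon)k\rfloor$. Then $N_m/n\to(1-\varepsilon)^d$ and $\eta\to0$. On $D$ we have $\psi(\eta x)^{k+d}\ge e^{-o(k)}$, while the last term of (4.5) is at most $(C\eta^\varepsilon)^k\|p\|_D$. Consequently,
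$$\|p\|_D\le e^{o(k)}\|p\|_{X_n}\qquad\text{uniformly over }p\in\mathcal P_m .$$

Following [3], choose an $N_m$-point subset $Y\subset X_n$ that maximizes $|\mathrm{Vdm}|$. The maximum is nonzero by the last display. The Lagrange polynomials of $Y$ are bounded by one on $X_n$, and hence by $e^{o(k)}$ on $D$. Thus, for every $N_m$-point set $Y'\subset D$,
$$|\mathrm{Vdm}(Y')|\le N_m!\,e^{o(k)N_m}|\mathrm{Vdm}(Y)| .$$
The quoted theorem gives $\xi_Y\to\xi_{\rm eq}$.

Since $\xi_{X_n}\ge(N_m/n)\xi_Y$, every weak limit $\xi$ of $\xi_{X_n}$ satisfies $\xi\ge(1-\varepsilon)^d\xi_{\rm eq}$. Letting $\varepsilon\to0$ gives $\xi=\xi_{\rm eq}$. ∎

## 5. A simplified necessary and sufficient condition

For isotropic spectral densities with regular tails, the three theorems combine into a single criterion.

**Corollary 5.1.** *Let $D$ be the closure of a bounded Lipschitz domain. Let $\varrho=\varrho_f$, where $f(\omega)e^{\phi(|\omega|)}\to1$ at infinity and $\phi\in C^1[0,\infty)$. Suppose that $\phi'(r)$ and $r\phi'(r)$ are monotone for large $r$, and that $\lim r\phi'(r)\in(d,\infty]$. The following are equivalent.*

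*(i) Every sequence of optimal designs satisfies $\xi_{X_n}\to\xi_{\rm u}$.*

*(ii) Some subsequence of optimal designs satisfies $\xi_{X_n}\to\xi_{\rm u}$.*

*(iii) $\phi(r)/r\to0$.*

*(iv) The covariance function is not real analytic.*

*If $\phi(r)/r\to\infty$, then every sequence of optimal designs satisfies $\xi_{X_n}\to\xi_{\rm eq}$.*

*Proof.* The ratio $\phi(r)/r$ has the same limit as $\phi'(r)$. A characteristic function is real analytic exactly when its measure has an exponential moment, so (iii) and (iv) are equivalent. Clearly (i) implies (ii). For the rest we distinguish three cases.

*Case 1: $r\phi'(r)\to p<\infty$.* Then $|\phi'(r)|\le C/(1+r)$, so $f_0=e^{-\phi(|\cdot|)}$ satisfies conditions I and II of Assumption 3.1. It satisfies III with $\theta_i=1/d$ and $\gamma=p/d-1$. Lemma 4.2 gives $\varrho_f\approx\varrho_{f_0}$, and Theorem 3.2 gives (i).

*Case 2: $r\phi'(r)\to\infty$ and $\phi'(r)\to0$.* Theorem 3.4 gives (i).

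*Case 3: $\lim\phi'>0$.* Either $\phi(r)/r$ has a finite positive limit, or $\phi$ is eventually convex and $\phi(r)/r$ is eventually increasing. In both situations, for large $r$ and all $t\ge1$,
$$\phi(r)\ge cr,\qquad\phi(tr)\ge ct\phi(r).$$

Define $R_k$ by $\phi(R_k)=k$. Then $R_k\to\infty$ and $R_k\le Ck$. We have $f\ge ce^{-k}$ on a ball of radius $r_k=R_k/4$, and
$$\int|\omega|^{2k}f\le CR_k^{2k}+CR_k^{2k+d}\int_1^\infty t^{2k+d-1}e^{-ctk}\,dt\le(Cr_k)^{2k}.$$
So Assumption 3.6 holds, and (ii) fails by Theorem 3.7(i). If $\phi(r)/r\to\infty$, then $r_k=o(k)$ and Theorem 3.7(ii) applies. ∎

## 6. Applications

### 6.1. The Matérn family

The Matérn spectral density is proportional to $(\kappa^2+|\omega|^2)^{-\nu-d/2}$. It satisfies Assumption 3.1 with $\gamma=2\nu/d$. Optimal designs are therefore asymptotically uniform for all $\nu$, $\kappa$ and $d$.

Boundary clustering has a definite cost for these fields. On a cube, the product arcsine law has relative entropy $d\log(4/\pi)$ with respect to $\xi_{\rm u}$. The best asymptotic D-efficiency of designs with this limit is thus $(\pi/4)^{2\nu}$.

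If the field is multiplied by a continuous positive function $\sigma$, the limiting density of optimal designs is proportional to $\sigma^{d/\nu}$.

Theorem 3.2 also covers the space–time spectral densities of Stein [19],
$$\big\{c_1(a_1^2+|\omega_1|^2)^{\alpha_1}+c_2(a_2^2+|\omega_2|^2)^{\alpha_2}\big\}^{-\beta},\qquad\omega_i\in\mathbb R^{d_i},$$
with positive parameters. Put $Q=d_1/(2\alpha_1)+d_2/(2\alpha_2)$ and assume $\beta>Q$. Assumption 3.1 holds with exponents $1/(2\alpha_iQ)$ on the $i$th group of coordinates and $\gamma=\beta/Q-1$.

### 6.2. Covariance functions on an interval

Let $D=[0,T]$. Suppose that $\varrho(x,y)=g(|x-y|)$ has a spectral density, that $g\in C^2[0,T]$, and that $a=-g'(0)>0$.

The function $g(|z|)-ae^{-|z|}$ is twice continuously differentiable on $[-T,T]$. Extend it to an even $C^2$ function with compact support. By the Riemann–Lebesgue lemma, its Fourier transform is $o(\omega^{-2})$. Lemma 4.2 then gives $\varrho\approx a\,e^{-|x-y|}$ on $D$.

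By Theorem 3.2, the Fekete points are asymptotically uniformly distributed. This is the conclusion anticipated in [5], with no prior assumption on how the points are distributed.

### 6.3. Powered exponential and smooth covariance functions

For $0<\alpha<2$, the covariance $\exp(-|x-y|^\alpha)$ has spectral density asymptotic to $c|\omega|^{-d-\alpha}$ [2], so its optimal designs are asymptotically uniform. At $\alpha=2$ the limit changes to $\xi_{\rm eq}$, for every value of the range parameter. This gives a precise sense in which the arcsine-type designs proposed in [8] suit the squared exponential model.

The rational quadratic covariance $(1+|x-y|^2)^{-\beta}$ has $\phi(r)\sim r$, so its optimal designs cluster at the boundary. In contrast, optimal and greedy designs are asymptotically uniform for $\phi(r)=r^\alpha$ with $0<\alpha<1$, and even for $\phi(r)=r/\log r$.

## 7. Discussion

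Space filling is a common principle for designing computer experiments; see [14] for an overview. For the entropy criterion and the isotropic models of Corollary 5.1, it is asymptotically correct exactly when the covariance function is not analytic. For finitely smooth fields, the limit and the cost of departing from it are unchanged by the compact perturbations identified in [12].

Several questions are not answered here. When $\phi(r)/r$ has a finite positive limit, we have proved clustering at the boundary, but we have not shown that a limit distribution exists. The borderline case $r\phi'(r)\to d$ is not covered, nor are interpolation kernels that are not positive definite. Finally, our results concern weak convergence. They give no rate, and they do not describe the arrangement of neighbouring points.
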